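\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\nm}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}

\title[Quasi-linear fifth-order KdV equation]{Quasi-periodic solutions of a quasi-linear fifth-order K{d}V equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short, self-contained proof of the theorem of Sun and Yuan on small quasi-periodic solutions of a forced quasi-linear fifth-order KdV equation. Each small-divisor equation is solved by its own reparametrization of time, and one induction replaces two nested ones. The forcing only needs to be smooth.
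\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main result}

The theory of quasi-periodic solutions for Hamiltonian PDEs began with bounded perturbations, in the work of Kuksin \cite{K93}, Wayne \cite{W} and Bourgain \cite{Bo}. When the perturbation is unbounded, one may have to keep angle-dependent diagonal terms in the normal form. The homological equations then take the form
\begin{equation}\label{kuk}
-\ii\,\omega\cdot\partial_\varphi z+(d+\tilde\mu(\varphi))z=w(\varphi),\qquad \varphi\in\T^\nu,
\end{equation}
where $\T=\R/2\pi\Z$ and $\tilde\mu$ has zero average but may be large. Kuksin \cite{K97} estimated $z$ when $|d|$ dominates a power, greater than one, of the size of $\tilde\mu$; see \cite{BG,KP} for applications. Liu and Yuan \cite{LY} reached the limiting power one.

Quasi-linear perturbations call for a preliminary change of variables. Building on the time-periodic results \cite{IPT,Ba}, Baldi, Berti and Montalto \cite{BBM} treated the forced Airy equation by conjugating its linearization to an operator with constant coefficients plus a bounded remainder. See \cite{FP} for the Schr\"odinger equation and \cite{CMP} for almost-periodic forcing.

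Sun and Yuan \cite{SY} combined the two methods to study
\begin{equation}\label{main}
\begin{split}
u_t={}&-\partial_x^5u-10u\,\partial_x^3u-20\,\partial_xu\,\partial_x^2u-30u^2\partial_xu\\
&+6\,\partial_x^2u\,\partial_x^5u+18\,\partial_x^3u\,\partial_x^4u+\partial_xf(\omega t,x),\qquad x\in\T,
\end{split}
\end{equation}
where
\begin{equation}\label{dio}
\omega=\lambda\bar\omega,\quad \lambda\in\Pi=[\tfrac12,\tfrac32],\qquad
|\bar\omega\cdot\ell|\ge\alpha_0|\ell|^{-\tau_0}\quad(\ell\in\Z^\nu\setminus\{0\}).
\end{equation}
They make the leading coefficient of the linearized operator constant and handle the remaining third-order terms with Kuksin's lemma. At the $n$th Newton step they perform $n$ reduction steps. Their measure estimate compares the reductions belonging to consecutive approximate solutions.

We keep from \cite{SY} three ingredients: the change of space variable of \cite{BBM}, Kuksin's angle-dependent normal form, and strips of analyticity that shrink geometrically to zero. The proof becomes short for the following reasons.

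$\bullet$ \emph{Kuksin's lemma is not needed.} If $\bar\omega\cdot\partial_\varphi\alpha=\tilde\mu/d$, the substitution $\varphi\mapsto\varphi+\bar\omega\alpha(\varphi)$ turns \eqref{kuk} into an equation with constant coefficients. This is the time reparametrization of \cite{BBM}. There and in \cite{SY} it is applied once to the whole operator, whereas we use a different one for each matrix entry. It costs a fixed fraction of the strip, which is harmless when the goal is a $C^\infty$ solution. It also allows remainders of order four, so that only the leading coefficient of the transformed operator has to be computed.

$\bullet$ \emph{There is only one induction.} As in classical KAM theory \cite{K93,P}, the conjugation is carried from one step to the next. Each Newton correction is followed by a single reduction step, and different reductions are never compared.

$\bullet$ \emph{There is only one small parameter.} The width $s$ of the strip is also the constant in the non-resonance conditions. Every loss is then a power of $s$, and each step removes parameters of measure $O(s)$. The forcing is brought in by analytic approximation, following Moser \cite{M} and Zehnder \cite{Z}.

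For an integer vector $k$ let $|k|=\sum|k_i|$ and $[k]=\max(1,|k|)$. For a function $g$ on $\T^{\nu+1}$ let
\[
\|g\|_{s,q}^2=\sum_{(\ell,j)\in\Z^\nu\times\Z}|\hat g_{\ell,j}|^2e^{2s(|\ell|+|j|)}([\ell]+[j])^{2q}.
\]

\begin{thm}\label{thm}
Assume \eqref{dio}. There are $q,c>0$, depending only on $\nu,\tau_0$, and $\varepsilon_0,C>0$, depending only on $\nu,\tau_0,\alpha_0,|\bar\omega|$, with the following property. Let $\partial_xf\in C^\infty(\T^{\nu+1},\R)$ satisfy
\[
\|\partial_xf\|_{s,q}\le\varepsilon
\]
for some $s\ge0$ and $\varepsilon\in(0,\varepsilon_0)$. Then there is a Cantor set $\Pi_\varepsilon\subset\Pi$ with
\[
|\Pi\setminus\Pi_\varepsilon|\le C\varepsilon^{c}
\]
such that, for each $\lambda\in\Pi_\varepsilon$, equation \eqref{main} has a solution $u(\omega t,x)$ with $u\in C^\infty(\T^{\nu+1},\R)$ and $\|u\|_{C^5}\le C\varepsilon^c$.
\end{thm}

The case $s>0$ gives \cite[Theorem 1.1]{SY}, where the dependence of the constants on \eqref{dio} is left implicit. In addition, $\varepsilon_0$ is independent of $s$, and $s=0$ is allowed. No result of the papers cited above is used in the proof.

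\section{Functional setting}

Integrals over tori are averages, and $\partial_\omega=\omega\cdot\partial_\varphi$. From now on $s\in(0,1]$ is a variable width, unrelated to the number $s$ in Theorem \ref{thm}. Constants $C$ depend only on $\nu,\tau_0,\alpha_0,|\bar\omega|$. We write
\[
A\lessdot B\quad\text{if}\quad A\le Cs^{-a}B\ \text{ for some } a=a(\nu,\tau_0).
\]
Fix an integer $p\ge8$ with $p>\tau_0+\nu+1$. Fix also a constant $\delta\in(0,\frac16]$, small enough for Lemmas \ref{reg} and \ref{div}.

All functions depend on a parameter $\lambda$ in a compact set $\Lambda\subset\Pi$. For $w$ holomorphic on $\T^N_s=\{z:\max_i|\operatorname{Im}z_i|<s\}$, where $N=\nu$ or $\nu+1$, put
\[
|w|_s=\sup_{\lambda,\,z}|w_\lambda(z)|+\sup_{\lambda\ne\lambda',\,z}\frac{|w_\lambda(z)-w_{\lambda'}(z)|}{|\lambda-\lambda'|},
\qquad
|w|_{s,r}=\sum_{|m|\le r}\frac{|\partial^m_z w|_s}{m!}.
\]
Thus every estimate below includes the Lipschitz dependence on $\lambda$. For a function of $\lambda$ alone we write $|w|^{Lip}$. These are Banach algebra norms, and they decrease when $s$ or $\Lambda$ shrinks. We call $w$ real if it is real on $\T^N$. Cauchy's estimate and a shift of the contour give
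\begin{equation}\label{cauchy}
|w|_{s/2,r}\le C_rs^{-r}|w|_s,\qquad
|\hat w_k|^{Lip}\le C_r[k]^{-r}e^{-s|k|}|w|_{s,r}.
\end{equation}
For $h=\sum_jh_j(\varphi)e^{\ii jx}$ let $|h|_s^*=\sum_je^{s|j|}|h_j|_s$. Shifting the contour in $x$ alone gives the first of the bounds
\begin{equation}\label{star}
|h_j|_s\le e^{-s|j|}|h|_s,\qquad |h|_s\le|h|_s^*,\qquad
|\partial_x^mh|^*_{s/2}\lessdot|h|_s\quad(0\le m\le5).
\end{equation}
The second is the triangle inequality, and the third follows from the first.

\subsection{Matrices with variable entries}

Operators act on analytic functions with zero $x$-average. A matrix $A=(A_{jk}(\varphi))_{j,k\ne0}$ acts by $(Ah)_j=\sum_kA_{jk}h_k$; for example, $\partial_x^5=\diag(\ii j^5)$. The dispersion enters through the inequality
\begin{equation}\label{gap}
|j^5-k^5|\ge\max(j^4,k^4),\qquad j,k\in\Z,\ j\ne k.
\end{equation}
To see it, assume by symmetry that $j\ge|k|$. Then $k^5\le(j-1)^5\le j^5-j^4$.

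We use column-sum norms, similar to those of \cite{CMP}.

\begin{defi}
The Banach space $\cM_s$ consists of the matrices $A=b(\varphi)\partial_x^5+B$ with
\[
\nm{A}_s=|b|_s+\sup_k k^{-4}\sum_je^{s|j-k|}|B_{jk}|_s<\infty.
\]
The splitting is unique, since $b=\lim_{j\to\infty}A_{jj}/(\ii j^5)$. A \emph{generator} is a matrix $X$ with zero diagonal and
\[
\langle X\rangle_s=\sup_kk^{-4}\sum_je^{s|j-k|}\,|j^5-k^5|\,|X_{jk}|_s<\infty.
\]
We write $\ad_XT=[T,X]=TX-XT$.
\end{defi}

\begin{lemma}\label{alg}
If $A\in\cM_s$ and $X$ is a generator, then
\begin{gather}
|Ah|_{s/2}^*\lessdot\nm{A}_s|h|_s,\qquad |Xh|^*_s\le\langle X\rangle_s|h|_s^*,\label{act}\\
\nm{\ad_XA}_s\le2\langle X\rangle_s\nm{A}_s.\label{comm}
\end{gather}
Moreover, for $T=A$ and for $T=\partial_\omega+A$,
\begin{equation}\label{lie}
e^{-X}Te^X=\sum_{n\ge0}\frac{\ad_X^nT}{n!}.
\end{equation}
In particular $\nm{e^{-X}Ae^X}_s\le e^{2\langle X\rangle_s}\nm{A}_s$.
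\end{lemma}

\begin{proof}
We have $|Ah|^*_{s/2}\le\nm{A}_s|\partial_x^5h|^*_{s/2}$, so \eqref{star} gives the bound on $Ah$. By \eqref{gap},
\[
\sum_je^{s|j-k|}|X_{jk}|_s\le\langle X\rangle_s,\qquad
\sum_je^{s|j-k|}j^4|X_{jk}|_s\le k^4\langle X\rangle_s.
\]
The first inequality gives the bound on $Xh$ and $\nm{XB}_s\le\langle X\rangle_s\nm{B}_s$. The second gives $\nm{BX}_s\le\langle X\rangle_s\nm{B}_s$. The matrix $[b\partial_x^5,X]$ has entries $\ii b(j^5-k^5)X_{jk}$, so its norm is at most $|b|_s\langle X\rangle_s$. This proves \eqref{comm}.

For every $\sigma\le s$, the operator $X$ is bounded for $|\cdot|^*_\sigma$, and $T$ is bounded from $|\cdot|_\sigma^*$ to $|\cdot|^*_{\sigma/2}$. Hence the two exponential series may be multiplied out and regrouped, which gives \eqref{lie}.
\end{proof}

\subsection{Hamiltonian operators}

A matrix $A$ is \emph{Hamiltonian} if, for real $\varphi$, it equals $\partial_xG$ with $G$ real and $L^2(\T)$-symmetric. In terms of entries this means
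\begin{equation}\label{ham}
A_{jk}=\overline{A_{-j,-k}}=-\tfrac jk\,\overline{A_{kj}}\qquad(\varphi\in\T^\nu).
\end{equation}
Commutators of Hamiltonian matrices are Hamiltonian, because $G_1\partial_xG_2-G_2\partial_xG_1$ is real and symmetric when $G_1,G_2$ are. So, by \eqref{lie}, $e^{-X}Ae^X$ is Hamiltonian when $A$ and $X$ are.

The diagonal part of a Hamiltonian matrix is Hamiltonian. It has the form $Z=\diag(\ii\zeta_j)$ with $\zeta_j=-\zeta_{-j}$ real. For such a matrix we set $\zeta_0=0$ and
\[
\rho_s(Z)=\sup_{j,k\in\Z,\ j\ne k}\frac{|\zeta_j-\zeta_k|_{s,p}}{|j^5-k^5|}.
\]
By \eqref{gap}, $|\zeta_j-\zeta_k|_s\le2\nm{Z}_s|j^5-k^5|$. Therefore \eqref{cauchy} gives
\begin{equation}\label{rho}
\rho_{s/2}(Z)\lessdot\nm{Z}_s.
\end{equation}

\section{Regularization of the linearized operator}

The function $u(\omega t,x)$ solves \eqref{main} if $F(u)=\partial_xf$, where
\[
F(u)=\partial_\omega u+\partial_x\big(\partial_x^2(u_{xx}-3u_{xx}^2)+10uu_{xx}+5u_x^2+10u^3\big).
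\]
The map $F$ preserves the class of real functions with zero $x$-average. Its linearization at $u$ is $\cL(u)=\partial_\omega+\partial_xG$, where $G$ is the symmetric operator
\[
Gh=\partial_x^2(a_2h_{xx})+\partial_x(10uh_x)+(10u_{xx}+30u^2)h,\qquad a_2=1-6u_{xx}.
\]
We remove the dependence of the leading coefficient on $x$, as in \cite{BBM,SY}, and leave its dependence on $\varphi$ alone. For a diffeomorphism $\psi$ of a torus, with Jacobian determinant $J$, write
\begin{equation}\label{push}
\psi^*w=w\circ\psi,\qquad \psi_*w=(w/J)\circ\psi^{-1}.
\end{equation}
These two operators are estimated in Lemma \ref{chg}.

\begin{lemma}\label{reg}
Let $u$ be real with $|u|_{s,p}\le\delta$. There are an invertible real operator $\cA(u)$ on functions with zero $x$-average and a Hamiltonian matrix $\cN(u)\in\cM_{s/4}$, both defined independently of $s$, such that $\cN(0)=\partial_x^5$ and
\begin{equation}\label{conj}
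\cA(u)^{-1}\cL(u)\cA(u)=\partial_\omega+\cN(u),\qquad |\cA(u)^{\pm1}h|_{s/2}\lessdot|h|_s.
\end{equation}
If $\tilde u$ satisfies the same hypothesis, then
\begin{equation}\label{lipN}
\nm{\cN(u)-\cN(\tilde u)}_{s/4}\lessdot|u-\tilde u|_{s,p}.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{1. Change of space variable.} Put
\[
J=a_2^{-1/5}\Big/\int_\T a_2^{-1/5}dx,\qquad \beta=\partial_x^{-1}(J-1),\qquad b=a_2J^5,
\]
where $\partial_x^{-1}$ gives the primitive with zero average. Then $b$ is independent of $x$. The $x$-average and $\partial_x^{-1}$ are convolutions in $x$ with bounded functions, so they are bounded for $|\cdot|_{s,p-2}$, uniformly in $s$. Expanding the powers in series in this Banach algebra, we get for small $\delta$
\begin{equation}\label{beta}
|\beta(u)-\beta(\tilde u)|_{s,p-2}+|b(u)-b(\tilde u)|_{s,p-2}\le C|u-\tilde u|_{s,p}.
\end{equation}
Since $\beta(0)=0$, we have $|\beta|_{s,p-2}\le C\delta$. So Lemma \ref{chg} applies to $\psi(\varphi,x)=(\varphi,x+\beta(\varphi,x))$, whose Jacobian is $J$. Let $\cA h=J\psi^*h$, so that $\cA^{-1}=\psi_*$. Both operators preserve reality and $x$-averages, and they obey the bound in \eqref{conj}.

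\textbf{2. Hamiltonian structure.} The transpose of $\cA$ in $L^2(\T)$ is $\cA^Tw=w\circ\psi^{-1}$. By the chain rule,
\[
\cA^{-1}\partial_x=\partial_x\cA^T,\qquad
\partial_\omega\cA h=\cA\partial_\omega h+\partial_x\big((\partial_\omega\beta)\,\psi^*h\big).
\]
Hence the identity in \eqref{conj} holds with
\[
\cN(u)h=\partial_x\big(\cA^TG\cA h+((\partial_\omega\beta)\circ\psi^{-1})\,h\big),
\]
which is Hamiltonian and equals $\partial_x^5h$ for $u=0$.

\textbf{3. Estimates of the coefficients.} The chain rule also gives
\[
\cL(u)\cA h=\cA\partial_\omega h+\sum_{m=0}^5c_m\,\psi^*\partial_x^mh,\qquad c_5=a_2J^6=bJ.
\]
Here the $c_m$ are fixed polynomials in $\lambda$ and in the derivatives of $u$ and $\beta$ of order at most $6\le p-2$. By \eqref{beta}, $|c_m|_s\le C$ and $|c_m(u)-c_m(\tilde u)|_s\le C|u-\tilde u|_{s,p}$. Applying $\psi_*$, we find
\[
\cN(u)=b\,\partial_x^5+\sum_{m=0}^4b_m\partial_x^m,\qquad b_m=\psi_*c_m.
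\]
Lemma \ref{chg} and \eqref{beta} give $|b_m(u)-b_m(\tilde u)|_{s/2}\lessdot|u-\tilde u|_{s,p}$. Finally, for any function $w$ the matrix of $w\,\partial_x^m$ has entries $w_{j-k}(\varphi)(\ii k)^m$. So \eqref{star} gives $\nm{w\,\partial_x^m}_{s/4}\lessdot|w|_{s/2}$ for $m\le4$. This proves \eqref{lipN}, and $\tilde u=0$ gives $\cN(u)\in\cM_{s/4}$.
\end{proof}

\section{KAM step}

\subsection{The small-divisor equation with variable coefficient}

Let $D=\diag(\ii\mu_j(\varphi))$ be Hamiltonian and defined for $\lambda\in\Lambda$. Put $\mu_0=0$, $\tau=\nu+1$ and $d_{jk}=\int_{\T^\nu}(\mu_j-\mu_k)\,d\varphi$. Denote by $\Lambda(D,s)$ the compact set of those $\lambda\in\Lambda$ for which
\begin{equation}\label{mel}
|\omega\cdot\ell+d_{jk}|\ge\frac{s\,|j^5-k^5|}{[\ell]^\tau}\qquad\text{for all }\ell\in\Z^\nu,\ j,k\in\Z.
\end{equation}
Note that $\Lambda(D,s)\subset\Lambda(D,\sigma)$ for $\sigma\le s$.

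\begin{lemma}\label{div}
Suppose that $\rho_s(D-\partial_x^5)\le\delta$. Let $j\ne k$ be integers and let $|w|_s<\infty$. For $\lambda\in\Lambda(D,s)$ the equation
\begin{equation}\label{scalar}
\partial_\omega z+\ii(\mu_j-\mu_k)z=w,\qquad\varphi\in\T^\nu,
\end{equation}
has exactly one smooth solution, and on this parameter set
\[
|z|_{s/8}\lessdot\frac{|w|_s}{|j^5-k^5|}.
\]
\end{lemma}

\begin{proof}
Write $\chi=j^5-k^5$, $\mu=\mu_j-\mu_k$ and $d=d_{jk}$. By hypothesis,
\begin{equation}\label{dchi}
|\mu/\chi-1|_{s,p}\le\delta,\qquad |d/\chi-1|^{Lip}\le\delta.
\end{equation}
Thus $\mu/d-1$ is real, has zero average, and satisfies $|\mu/d-1|_{s,p}\le C\delta$. Let $\alpha$ be the solution with zero average of
\[
\bar\omega\cdot\partial_\varphi\alpha=\mu/d-1.
\]
It is real, and by \eqref{dio} and \eqref{cauchy},
\[
|\alpha|_{s,1}\le C\delta\sum_{\ell\ne0}|\ell|^{\tau_0+1-p}\le C\delta,
\]
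uniformly in $j$, $k$ and $s$. So for small $\delta$ Lemma \ref{chg} applies to $\psi(\varphi)=\varphi+\bar\omega\alpha(\varphi)$.

The Jacobian of $\psi$ is $J=1+\bar\omega\cdot\partial_\varphi\alpha=\mu/d$, and $\partial_\omega\psi=J\omega$. Therefore
\[
(\partial_\omega+\ii\mu)\,\psi^*y=J\,\psi^*(\partial_\omega y+\ii dy).
\]
In other words, $z=\psi^*y$ solves \eqref{scalar} if and only if
\[
(\partial_\omega+\ii d)y=\psi_*w.
\]
By \eqref{mel}, this equation has a unique solution, obtained by dividing the $\ell$th Fourier coefficient by $\ii(\omega\cdot\ell+d)$. The divisor has Lipschitz constant at most $C|\ell|+|\chi|$, and $|\chi|\ge1$. Hence
\[
\big|(\omega\cdot\ell+d)^{-1}\big|^{Lip}\le Cs^{-2}[\ell]^{2\tau+1}|\chi|^{-1}.
\]
Now Lemma \ref{chg} and \eqref{cauchy} give
\[
|z|_{s/8}\lessdot|y|_{s/4}\lessdot|\chi|^{-1}|\psi_*w|_{s/2}\lessdot|\chi|^{-1}|w|_s.\qedhere
\]
\end{proof}

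\subsection{The iteration lemma}

\begin{defi}
A \emph{state of width $s$} on $\Lambda$ consists of
\begin{itemize}
\item a real function $u$ with zero $x$-average,
\item a finite product $\Phi=e^{X_1}\cdots e^{X_n}$, where the $X_m$ are Hamiltonian generators,
\item Hamiltonian matrices $D,R\in\cM_s$, with $D=\diag(\ii\mu_j)$.
\end{itemize}
We require that its \emph{size}
\[
\eta=|u|_{s,p}+\sum_m\langle X_m\rangle_s+\rho_s(D-\partial_x^5)
\]
be at most $\delta$, and that
\begin{equation}\label{state}
\Phi^{-1}(\partial_\omega+\cN(u))\Phi=\partial_\omega+D+R.
\end{equation}
Its \emph{error} with respect to a real function $g$ with zero $x$-average is
\[
E=|F(u)-g|_s+\nm{R}_s.
\]
\end{defi}

\begin{lemma}\label{step}
Let $\kappa=8^{-6}$. There are an integer $M=M(\nu,\tau_0)\ge1$ and a constant $s_*>0$ with the following property. Suppose that a state of width $s\le s_*$ has size $\eta\le\delta-s$ and error $E\le s^M$ with respect to $g$. Then there is a state $(u_+,\Phi_+,D_+,R_+)$ of width $\kappa s$ on $\Lambda(D,s)$, with size $\eta_+$ and error $E_+$ with respect to $g$, such that
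\[
\eta_+\le\eta+s,\qquad E_+\le sE,\qquad |u_+-u|_{\kappa s}\le s^{1-M}E.
\]
\end{lemma}

\begin{proof}
We work on $\Lambda(D,s)$ and apply the preceding lemmas at the widths $\sigma_m=8^{-m}s$, $0\le m\le6$. We shall obtain finitely many bounds of the form $Cs^{-a}E$ or $Cs^{-a}E^2$, with $C$ and $a$ independent of $M$ and $s_*$. Choose $M\ge a+2$ and $s_*\le1/(3C)$ for all of them. Then a quantity $\lessdot E$ is at most $s^{1-M}E/3\le s/3$, and a quantity $\lessdot E^2$ is at most $sE/3$.

\textbf{Part 1: The Newton correction.} Let $W=\cA(u)\Phi$. By \eqref{conj} and \eqref{state},
\[
\cL(u)W=W(\partial_\omega+D+R).
\]
By \eqref{act}, $|\Phi^{\pm1}h|^*_\sigma\le e^\delta|h|_\sigma^*$ for $\sigma\le s$. With \eqref{star} and \eqref{conj} this gives $|W^{\pm1}h|_{\sigma_{m+1}}\lessdot|h|_{\sigma_m}$.

Put $w=W^{-1}(g-F(u))$, so that $|w|_{\sigma_1}\lessdot E$. The equation $(\partial_\omega+D)z=w$ splits into the equations $(\partial_\omega+\ii\mu_j)z_j=w_j$, $j\ne0$. We solve them by Lemma \ref{div} with $k=0$. The function $z$ is real by uniqueness, and by \eqref{star}
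\[
|z|_{\sigma_2}\le\sum_je^{\sigma_2|j|}|z_j|_{\sigma_2}\lessdot\sum_je^{(\sigma_2-\sigma_1)|j|}\,|w|_{\sigma_1}\lessdot E.
\]
Set $h=Wz$ and $u_+=u+h$. Then $|h|_{\sigma_3}\lessdot E$, and \eqref{cauchy} gives
\begin{equation}\label{e1}
|h|_{\sigma_4,p}\lessdot E.
\end{equation}
In particular $|u_+|_{\sigma_4,p}\le\delta$. Since $\cL(u)h=g-F(u)+WRz$, we have
\[
F(u_+)-g=WRz+\big(F(u+h)-F(u)-\cL(u)h\big).
\]
The bracket is a polynomial in the derivatives of $u$ and $h$ of order at most five, and each of its terms is at least quadratic in $h$. So \eqref{act} and \eqref{e1} give
\begin{equation}\label{e2}
|F(u_+)-g|_{\sigma_4}\lessdot\nm{R}_s|z|_{\sigma_2}+|h|_{\sigma_4,p}^2\lessdot E^2.
\end{equation}

\textbf{Part 2: The homological equation.} At $u_+$ we have
\[
\Phi^{-1}(\partial_\omega+\cN(u_+))\Phi=\partial_\omega+D+R',\qquad
R'=R+\Phi^{-1}\big(\cN(u_+)-\cN(u)\big)\Phi.
\]
The matrix $R'$ is Hamiltonian, and $\nm{R'}_{\sigma_5}\lessdot E$ by \eqref{lipN}, \eqref{e1} and Lemma \ref{alg}. Let $Z$ be its diagonal part. The norms of $Z$ and $Z-R'$ are at most that of $R'$.

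We look for a generator $X$ with $[\partial_\omega+D,X]=Z-R'$, that is,
\[
\partial_\omega X_{jk}+\ii(\mu_j-\mu_k)X_{jk}=-R'_{jk},\qquad j\ne k.
\]
Lemma \ref{div} solves these equations, with $|j^5-k^5|\,|X_{jk}|_{\sigma_6}\lessdot|R'_{jk}|_{\sigma_5}$. Summing over $j$, and using \eqref{rho} for $Z$, we get
\begin{equation}\label{e3}
\langle X\rangle_{\sigma_6}\lessdot E,\qquad \rho_{\sigma_6}(Z)\lessdot E.
\end{equation}
By \eqref{ham} for $R'$ and $D$, the functions $\overline{X_{-j,-k}}$ and $-\frac jk\overline{X_{kj}}$ solve on $\T^\nu$ the same equation as $X_{jk}$. By uniqueness, $X$ is Hamiltonian.

\textbf{Part 3: The new remainder.} Put $\Phi_+=\Phi e^X$ and $D_+=D+Z$. By \eqref{lie},
\[
e^{-X}(\partial_\omega+D+R')e^X=\partial_\omega+D_++R_+,\qquad
R_+=\sum_{n\ge1}\ad_X^n\Big(\frac{R'}{n!}+\frac{Z-R'}{(n+1)!}\Big).
\]
This is \eqref{state} for the new state. The matrix $R_+$ is Hamiltonian, and by \eqref{comm} and \eqref{e3}
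\begin{equation}\label{e4}
\nm{R_+}_{\sigma_6}\le2\big(e^{2\langle X\rangle_{\sigma_6}}-1\big)\nm{R'}_{\sigma_5}\lessdot E^2.
\end{equation}
The bounds on $\eta_+$ and $u_+-u$ follow from \eqref{e1} and \eqref{e3}. The bound on $E_+$ follows from \eqref{e2} and \eqref{e4}.
\end{proof}

\subsection{Convergence and smoothness}\label{conv}

Let $g=\partial_xf$ and $s_n=\kappa^ns_0$, with $s_0$ to be chosen. Let $g_n$ be the sum of the Fourier modes of $g$ with index $k\in\Z^{\nu+1}$, $|k|\le1/s_n$. It is real and has zero $x$-average. For these modes $|e^{\ii k\cdot z}|\le e$ on $\T^{\nu+1}_{s_n}$. So the Cauchy--Schwarz inequality gives a constant $K=K(\nu)$ such that, for all $r\ge0$,
\begin{equation}\label{trunc}
|g_0|_{s_0}\le K\|g\|_{0,\nu+1},\qquad
|g_{n+1}-g_n|_{s_{n+1}}\le Ks_n^r\|g\|_{0,r+\nu+1}.
\end{equation}
We choose
\[
q=M+\nu+2,\qquad c=1/M,\qquad s_0=(K\varepsilon)^{c},
\]
and take $\varepsilon_0$ so small that $s_0\le\min(s_*,\delta/2,\kappa^M/2)$. The hypothesis of Theorem \ref{thm} implies $\|g\|_{0,q}\le\varepsilon$.

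We construct states $(u_n,\Phi_n,D_n,R_n)$ of width $s_n$ on sets $\Lambda_n$, whose sizes $\eta_n$ and errors $E_n$ with respect to $g_n$ satisfy
\begin{equation}\label{ind}
\eta_n\le\sum_{m<n}s_m,\qquad E_n\le s_n^M.
\end{equation}
For $n=0$ take the state $(0,I,\partial_x^5,0)$ on $\Lambda_0=\Pi$. It has $\eta_0=0$ and $E_0=|g_0|_{s_0}\le K\varepsilon=s_0^M$.

Suppose \eqref{ind} holds for $n$. Then $\eta_n+s_n\le2s_0\le\delta$, so Lemma \ref{step} gives a state on $\Lambda_{n+1}=\Lambda_n(D_n,s_n)$ with $\eta_{n+1}\le\eta_n+s_n$ and
\begin{equation}\label{rec}
E_{n+1}\le s_nE_n+|g_{n+1}-g_n|_{s_{n+1}}.
\end{equation}
By \eqref{trunc} with $r=M+1$, and since $K\varepsilon\le1$, the right side is at most $2s_n^{M+1}\le s_{n+1}^M$. This closes the induction.

Because $g$ is smooth, the last term of \eqref{rec} is $O(s_n^r)$ for every $r$, with a constant depending on $g$ and $r$. Since $s_{n+1}=\kappa s_n$, inequality \eqref{rec} improves any bound $E_n=O(s_n^r)$ to $E_n=O(s_n^{r+1})$. Hence $E_n=O(s_n^r)$ for every $r$. By Lemma \ref{step}, the same holds for $|u_{n+1}-u_n|_{s_{n+1}}$.

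Fix $\lambda\in\Lambda_\infty=\bigcap_n\Lambda_n$. By \eqref{cauchy}, $u_n$ converges in every $C^r(\T^{\nu+1})$ to a real smooth function $u$. Since $F(u_n)-g_n\to0$ and $g_n\to g$ uniformly, $F(u)=g$. Finally, \eqref{ind} gives $\|u\|_{C^5}\le Cs_0\le C\varepsilon^c$. It remains to estimate the measure of $\Lambda_\infty$.

\section{Measure estimation}

The following count is the usual one; compare \cite{BBM,SY}.

\begin{lemma}\label{meas}
If $\rho_s(D-\partial_x^5)\le\delta$ and $s\le\frac13$, then $|\Lambda\setminus\Lambda(D,s)|\le Cs$.
\end{lemma}

\begin{proof}
Let $S_{\ell jk}$ be the set of $\lambda\in\Lambda$ where the inequality \eqref{mel} with indices $\ell,j,k$ fails. Suppose it is not empty. Then $\chi=j^5-k^5\ne0$, and \eqref{dchi} gives
\begin{equation}\label{res}
\tfrac32|\bar\omega\cdot\ell|\ge(1-\delta-s)|\chi|\ge\tfrac12|\chi|.
\end{equation}
Also by \eqref{dchi}, $d_{jk}$ has Lipschitz constant at most $|\chi|/6$. So the function $\phi(\lambda)=\lambda\bar\omega\cdot\ell+d_{jk}(\lambda)$ satisfies
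\[
|\phi(\lambda)-\phi(\lambda')|\ge\tfrac16|\chi|\,|\lambda-\lambda'|,\qquad\lambda,\lambda'\in\Lambda.
\]
Hence $S_{\ell jk}$ has diameter at most $12s[\ell]^{-\tau}$. By \eqref{gap}, for each $\ell$ at most $C[\ell]^{1/2}$ pairs $j\ne k$ satisfy \eqref{res}. Since $\tau=\nu+1$,
\[
|\Lambda\setminus\Lambda(D,s)|\le Cs\sum_{\ell\in\Z^\nu}[\ell]^{\frac12-\tau}\le Cs.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Section \ref{conv} gives the solution for every $\lambda$ in the compact set $\Lambda_\infty$. By Lemma \ref{meas},
\[
|\Pi\setminus\Lambda_\infty|\le C\sum_ns_n\le C\varepsilon^c.
\]
To get a Cantor set in the strict sense, remove from $\Lambda_\infty$ an open neighbourhood of $\mathbb{Q}$ of measure at most $\varepsilon^c$. Let $\Pi_\varepsilon$ be the set of condensation points of what remains; this discards only countably many further points. Then $\Pi_\varepsilon$ is compact, perfect and nowhere dense, and $|\Pi\setminus\Pi_\varepsilon|\le C\varepsilon^c<1$ if $\varepsilon_0$ is small.
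\end{proof}

\section{A technical lemma}

It remains to estimate the operators \eqref{push}. The proof uses only \eqref{cauchy}, and needs no estimate of the inverse diffeomorphism.

\begin{lemma}[Change of variable]\label{chg}
Let $\theta=(\theta_1,\dots,\theta_N)$ be real on $\T^N$, with $|\theta_i|_{s,1}\le\frac14$ for all $i$. Then $\psi=\mathrm{id}+\theta$ is an analytic diffeomorphism of $\T^N$, and
\[
|\psi^*w|_{s/2}+|\psi_*w|_{s/2}\lessdot|w|_s.
\]
If $\tilde\psi=\mathrm{id}+\tilde\theta$ satisfies the same hypothesis, then
\[
|\psi_*w-\tilde\psi_*w|_{s/2}\lessdot|w|_s\max_i|\theta_i-\tilde\theta_i|_s.
\]
\end{lemma}

\begin{proof}
On $\R^N$ the map $\theta$ is a contraction for the maximum norm. So $\psi$ is an analytic diffeomorphism with positive Jacobian. Since $\theta$ is real, $|\operatorname{Im}\theta_i(z)|\le|\theta_i(z)-\theta_i(\operatorname{Re}z)|\le s/4$ on $\T^N_s$. Using $|e^\xi-e^{\xi'}|\le|\xi-\xi'|\max(|e^\xi|,|e^{\xi'}|)$ for the Lipschitz part, we obtain
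\begin{equation}\label{exp}
|e^{\pm\ii k\cdot\theta}|_s\le(1+|k|)e^{s|k|/4},\qquad k\in\Z^N.
\end{equation}
Fourier expansion and the change of variables formula give
\[
\psi^*w(z)=\sum_k\hat w_k\,e^{\ii k\cdot\theta(z)}e^{\ii k\cdot z},\qquad
\widehat{(\psi_*w)}_k=\int_{\T^N}w(z)\,e^{-\ii k\cdot\theta(z)}e^{-\ii k\cdot z}\,dz.
\]
The last integral is the $k$th Fourier coefficient of $we^{-\ii k\cdot\theta}$. So by \eqref{cauchy} and \eqref{exp}, both $|\psi^*w|_{s/2}$ and $|\psi_*w|_{s/2}$ are at most
\[
C|w|_s\sum_k(1+|k|)\,e^{(-1+\frac14+\frac12)s|k|}\lessdot|w|_s.
\]
For the difference, repeat the estimate of $\psi_*w$ with $e^{-\ii k\cdot\theta}$ replaced by
\[
e^{-\ii k\cdot\theta}-e^{-\ii k\cdot\tilde\theta}=-\ii k\cdot(\theta-\tilde\theta)\int_0^1e^{-\ii k\cdot(t\theta+(1-t)\tilde\theta)}\,dt.
\]
The integrand again satisfies \eqref{exp}, so the $k$th term of the sum only gains a factor $|k|\max_i|\theta_i-\tilde\theta_i|_s$.
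\end{proof}

\end{document}
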